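\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,framed,geometry}
\usepackage[authoryear]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem{algorithm}{Algorithm}
\numberwithin{equation}{section}

\newcommand{\E}{\mathrm{E}}
\renewcommand{\Pr}{\mathrm{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}

\begin{document}

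\title[Exact Tests of Constant Quantile Effects]{Exact and Efficient Tests of Constant Quantile Effects for Arbitrary Outcomes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A basic question about a treatment is whether it shifts all quantiles of an outcome by the same amount. The unknown size of the shift makes this hypothesis hard to test, a difficulty known as the Durbin problem. Existing tests are either asymptotic or conservative. This paper shows that neither compromise is needed. Regressing the outcome jointly on the actual assignment and on a set of placebo assignments removes the shift exactly. The resulting $p$-value is uniform in finite samples for every outcome distribution, in any experiment with a known design and in linear quantile regression with an unknown design. Our main theorem shows that, with independent units, exactness costs no local power. A single test is consistent against all fixed alternatives and maximizes a weighted average of local power among all locally valid tests. It does so whether the outcome is discrete, continuous, mixed or singular. Directional versions attain the semiparametric power envelope. When the outcome has mass points, these tests are asymptotically as powerful as the best tests that know the shift.
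\end{abstract}

\maketitle

\section{Introduction}

The quantile effect (QE) function compares the quantiles of an outcome in a treated and a control population \citep{doksum}. It is reported because an average cannot show whether a treatment does more at the top of the distribution than at the bottom. The first question about a QE function is therefore whether it varies at all. If it is constant, the treatment acts as a location shift and one number summarizes it. If it is not, individual treatment effects must be heterogeneous. In linear quantile regression (QR), the same question asks whether the slopes depend on the quantile index \citep{kx}.

The obstacle is that the size of the shift is unknown. Estimating it changes the null distribution of the usual statistics in a way that depends on the density of the outcome. This is the problem of \citet{durbin}. When the outcome has mass points, the density-based corrections are not available. \citet{cfmw} constructed confidence bands for QE functions that remain valid for such outcomes, and they reject constancy when no horizontal line fits inside the band. This test can be very conservative. In their simulations with identical treated and control distributions, the band excludes the zero line with frequency $0.00$ at nominal levels of up to 10\%. The randomization test of \citet{dfm} is valid in finite samples, but it is conservative by construction, because it maximizes a $p$-value over the unknown shift.

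In this paper we give a solution of the Durbin problem that is both exact and efficient. By \emph{exact} we mean that the rejection probability equals the nominal level at every sample size and under every distribution in the null. The construction is short. We draw placebo assignments and run one regression of the outcome on the actual assignment and all the placebos together. Under the null, the residuals are free of the unknown shift, and they carry no information about which assignment was the actual one. The rank of the actual assignment under any test statistic is therefore uniform. The argument needs no assumption on the outcome, and it also applies when the effect may depend linearly on covariates.

Our main result, Theorem \ref{thm:main}, concerns power. Adding a growing number of irrelevant regressors could waste information. The risk is clearest for discrete outcomes, because regression smears the mass points. We construct statistics for which nothing is lost to first order. At every null distribution, the exact tests attain the local power bounds that apply to all locally valid tests, including those with only an asymptotic justification. We assume no density, no moments and no knowledge of the type of the outcome.

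The power bound takes different forms for smooth and rough distributions. If the outcome has finite Fisher information for location, a small shift is hard to detect, and every valid test must give up power in that direction. Otherwise the unknown shift costs nothing. We treat both cases at once by projecting on the functions whose sample averages are insensitive to a shift. The projection loses a direction exactly when the Fisher information is finite, so the algorithm never has to decide which case it faces.

\paragraph{\textbf{Literature Review}}
\citet{kx} addressed the Durbin problem for the QR process with a martingale transformation, \citet{cf} with subsampling, and \citet{co} with a permutation test applied to a transformed process. \citet{sensen} tested the independence of errors and regressors with a kernel statistic and a residual bootstrap. All these tests are justified asymptotically, and the first three use continuous outcomes. The closest finite-sample result is that of \citet{dfm}, who apply the method of \citet{bb} to the hypotheses considered here. To our knowledge, no earlier test of constant QEs is both exact and consistent, and no efficiency result covers arbitrary outcome distributions.

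Our exactness argument builds on three known ideas. The first is the Monte Carlo test with exchangeable copies \citep{bc}. The second is due to \citet{moses}, who compared dispersions without knowing the locations by splitting the samples into random blocks. The third is to remove nuisance regressors together with their permuted copies, as in \citet{lb}, \citet{guan}, \citet{www} and \citet{pouliot}; see also \citet{lzz}. Those papers test a regression coefficient and maintain a linear model with exchangeable errors. Here that model is the hypothesis under test, and the variable we randomize is the one that carries the nuisance parameter.

Our statistics use the kernel dependence measure of \citet{gretton}, a studentization related to \citet{hbm}, and a penalized score estimator in the spirit of \citet{cox}. The power analysis uses the variational definition of Fisher information in \citet{huber}, the method of \citet{hoeffding} for permutation distributions, and the weighted average power criterion used by \citet{ap}.

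\paragraph{\textbf{Outline}}
Section \ref{sec:exact} constructs the exact tests and gives a finite-sample power bound. Section \ref{sec:eff} presents the efficient algorithm and the main theorem. Section \ref{sec:app} specializes the results to experiments and to QR. Appendices \ref{app:reg}--\ref{app:exp} prove the lemmas behind the main theorem. The paper is theoretical, and we report no simulations.

\section{Generic Exact Tests for Constant Quantile Effects}\label{sec:exact}

\subsection{Hypotheses and Placebo Assignments}

We observe outcomes $Y\in\R^n$, an assignment $D=(D_1,\dots,D_n)$, and possibly covariates $W=(W_1,\dots,W_n)$. For each possible assignment $d$, let $Z(d)$ be a known $n\times k$ matrix, which may depend on $W$. The null hypothesis is
\begin{equation}\label{eq:null}
H_0:\quad Y=\eps+Z(D)\beta\ \text{ for some }\beta\in\R^k,\text{ with $\eps$ independent of $D$ given $W$.}
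\end{equation}
In a randomized experiment with potential outcomes $Y_i(0)$ and $Y_i(1)$, take $Z(d)=d$ and $\eps_i=Y_i(0)$. Then $H_0$ holds if $Y_i(1)-Y_i(0)$ is the same for all units. If the rows of $Z(d)$ are $d_i(1,W_i')$, the effect may vary linearly with the covariates. The potential outcomes can be fixed numbers.

If the units are independent and identically distributed (i.i.d.) and $Z(D)$ has rows $z(D_i,W_i)'$, then $H_0$ is a statement about conditional quantile functions. It says that for some function $Q$,
\begin{equation}\label{eq:qe}
Q_{Y\mid D,W}(a\mid d,w)=Q(a\mid w)+z(d,w)'\beta\quad\text{for all }a\in(0,1).
\end{equation}
In words, the conditional QEs do not depend on the quantile index and have the stated linear form.

\begin{definition}[Placebo Assignments]
Put $D^{(0)}=D$. We call $D^{(1)},\dots,D^{(B)}$ \emph{placebos} if, under $H_0$, the sequence $(D^{(0)},\dots,D^{(B)})$ is exchangeable given $(W,\eps)$.
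\end{definition}

Two constructions cover most applications. If the law of $D$ given $W$ is known, independent draws from it are placebos. This includes stratified, clustered and rerandomized designs. If there is no $W$ and the $D_i$ are exchangeable with an unknown law, independent uniform permutations of the $D_i$ are placebos. Indeed, we may regard $D$ itself as one more uniform permutation of its own entries.

\subsection{Exact Tests from a Placebo Regression}

Let $\cV\subseteq\R^n$ be a linear space that contains the columns of $Z(D^{(0)}),\dots,Z(D^{(B)})$ and depends only on $W$ and on the unordered collection of assignments. Let $R=\operatorname{res}(Y,\cV)$, where the residual map satisfies
\begin{equation}\label{eq:inv}
\operatorname{res}(y+v,\cV)=\operatorname{res}(y,\cV)\quad\text{for all }y\in\R^n,\ v\in\cV.
\end{equation}
Least squares residuals have this property, as do the residuals of any M-regression with a strictly convex, coercive loss. Let $T_j=T(D^{(j)},R)$ for a measurable function $T$, which may also depend on $W$ and on the unordered collection of assignments. With $U$ an independent uniform variable on $[0,1]$, define
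\begin{equation}\label{eq:p}
\hat p=\frac{\#\{0\le j\le B:T_j>T_0\}+U\,\#\{0\le j\le B:T_j=T_0\}}{B+1}.
\end{equation}

\begin{theorem}[Generic Exact Test]\label{thm:exact}
Under $H_0$, the $p$-value $\hat p$ is uniform on $[0,1]$, for every $n$, $B$, $\beta$ and $T$ and for every distribution of $\eps$.
\end{theorem}

\textbf{Proof.} Since $Z(D)\beta\in\cV$, property \eqref{eq:inv} gives $R=\operatorname{res}(\eps,\cV)$. Given $(W,\eps)$, the residual vector is thus a symmetric function of $D^{(0)},\dots,D^{(B)}$, and so $(T_0,\dots,T_B)$ is exchangeable. Condition on the distinct values $t_1>t_2>\cdots$ of these statistics and on their multiplicities $n_1,n_2,\dots$. Then $T_0=t_l$ with probability $n_l/(B+1)$. On that event, $\hat p$ is uniform on the $l$-th of the consecutive intervals of lengths $n_l/(B+1)$ that partition $[0,1]$. \qed

\begin{remark}[Role of the Placebo Regressors]
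Regressing on the actual assignment alone also removes $\beta$. But it makes the residuals depend on that assignment in a special way, and this asymmetry is the source of the Durbin problem. The placebo regressors restore the symmetry at a cost of at most $kB$ degrees of freedom.
\end{remark}

\begin{remark}[Confidence Sets for the Shape of an Effect]
To test $Y_i(1)=g(Y_i(0))+\beta$ for a given increasing function $g$ and an unknown $\beta$, apply $g$ to the control outcomes and use Theorem \ref{thm:exact}. The functions $g$ that are not rejected form a confidence set with exact coverage. It describes the shift function of \citet{doksum} up to an additive constant.
\end{remark}

\subsection{Finite-Sample Power}

Before turning to efficiency, we show that exactness is compatible with power that is uniform over all pairs of distributions. For distribution functions $F$ and $F'$, let
\[
\kappa(F,F')=\inf_{t\in\R}\,\sup_{y\in\R}|F(y)-F'(y-t)|.
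\]
This pseudometric vanishes exactly when the QE function is constant.

\begin{theorem}[Uniform Power]\label{thm:uniform}
Suppose we have independent samples of size at least $n$ from $F_0$ and $F_1$. Let $L\le n$ be an integer with $\binom{2L}{L}\ge2/\alpha$, and let $m=\lfloor n/L\rfloor$. There is a test that rejects with probability exactly $\alpha$ whenever $\kappa(F_0,F_1)=0$, and with probability at least
\[
1-4L\exp\{-m\,\kappa(F_0,F_1)^2/8\}
\]
for every pair $(F_0,F_1)$.
\end{theorem}

\textbf{Proof.} As in \citet{moses}, form $L$ blocks of size $m$ from each sample. List the $2L$ blocks in random order. The actual assignment is then uniform over the $\binom{2L}{L}$ ways of treating $L$ blocks, and the other ways, in random order, are placebos. Let $\cV$ be spanned by the block indicators, and let $R$ be the least squares residuals. Let $T(d,R)$ be the smallest $\kappa$-distance between the empirical distributions of two blocks that $d$ puts in different groups. Theorem \ref{thm:exact} gives the level.

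Now let $\kappa=\kappa(F_0,F_1)>0$, and note that centering the blocks does not change their distances. By the Dvoretzky--Kiefer--Wolfowitz inequality \citep{massart}, outside an event of probability at most $4Le^{-m\kappa^2/8}$, every block's empirical distribution function is at uniform distance less than $\kappa/4$ from its population counterpart. Blocks from the same sample are then closer than $\kappa/2$, and blocks from different samples are farther apart than $\kappa/2$. Every assignment other than the actual one and its complement separates two blocks of the same sample. Hence $\hat p\le2/\binom{2L}{L}\le\alpha$. \qed

For $\alpha=0.05$ we can take $L=4$. The detection rate $n^{-1/2}$ cannot be improved by any valid test, as two Bernoulli distributions show. The constants of this simple test are not sharp, and the next section obtains sharp ones locally.

\section{Computation of Efficient Exact Tests}\label{sec:eff}

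From now on $(D_i,W_i,Y_i)$ are i.i.d.\ copies of a random vector, which we also denote by $(D,W,Y)$. Write $X=(D,W)$ and $x=(d,w)$. The rows of the matrix in \eqref{eq:null} are $z(X_i)'$, where $z$ is bounded and $\E\Var\{z(X)\mid W\}$ is nonsingular. Let $K(\cdot\mid w)$ be the law of $D$ given $W=w$. We treat two cases.
\begin{itemize}
\item \emph{Known design.} $K$ is known, the placebos are drawn from it, and $\hat K=K$.
\item \emph{Unknown design.} There is no $W$, the placebos are random permutations, and $\hat K$ is the empirical law of the $D_i$.
\end{itemize}
For a function $a(x)$, define the centered versions
\[
\tilde a(x)=a(x)-\int a(d',w)\dd K(d'\mid w),\qquad \hat a(x)=a(x)-\int a(d',w)\dd\hat K(d'\mid w).
\]

We use two reproducing kernel Hilbert spaces. The space $\cA$ consists of functions of $x$ and has the Gaussian kernel $\exp(-|x-x'|^2/2)$ and feature map $A(x)$. The space $\cG$ consists of functions of a residual $e$ and has the kernel $(1+t+t^2/3)\exp(-t)$, where $t=|e-e'|$. Its feature map is $\varphi(e)$, with derivative $\dot\varphi(e)$. Elements of $\cH=\cA\otimes\cG$ are functions $f(x,e)=\langle f,A(x)\otimes\varphi(e)\rangle$. Finally, let $\rho(u)=(1+u^2)^{1/2}$.

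\begin{framed}
\begin{algorithm}[Placebo Regression Test]\label{alg}
Fix $B$ and a penalty $\eta\in(0,1]$.
\begin{enumerate}
\item Draw $B$ placebos and put $X_i^{(j)}=(D_i^{(j)},W_i)$ for $j=0,\dots,B$.
\item Regress $Y_i$ jointly on a constant, on $\int z(d,W_i)\dd\hat K(d\mid W_i)$ and on $z(X_i^{(0)}),\dots,z(X_i^{(B)})$, using the loss $\rho$. Let $R_i$ be the residuals. For a function $c(x,e)$, write
\[
\hat P[c]=n^{-1}\sum_{i=1}^n\int c(d,W_i,R_i)\dd\hat K(d\mid W_i).
\]
\item Let $\hat\mu(w)$ be the ridge regression of $\varphi(R_i)$ on $W_i$, with the Gaussian kernel and penalty $\eta$. If the design is unknown, let $\hat\mu$ be the sample mean of the $\varphi(R_i)$. Put
\[
\hat\Psi(x,e)=\hat A(x)\otimes\{\varphi(e)-\hat\mu(w)\}.
\]
\item Compute $\hat\Sigma=\hat P[\hat\Psi\otimes\hat\Psi]$, the map $\hat M=\hat P[(\hat A\otimes\dot\varphi)\hat z']$ from $\R^k$ to $\cH$, and
\[
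\hat\Lambda=(\hat\Sigma+\eta)^{-1}\hat M\{\hat M^*(\hat\Sigma+\eta)^{-1}\hat M\}^{+},\qquad
\hat\xi=(I-\hat M\hat\Lambda^*)\hat\Psi,
\]
where $*$ is the adjoint and $+$ the Moore--Penrose inverse.
\item Compute $G_j=n^{-1/2}\sum_i\hat\xi(X_i^{(j)},R_i)$ and $\hat\Omega=\hat P[\hat\xi\otimes\hat\xi]$. For the \emph{directional test} with a fixed $f\in\cH$, put $T_j=\langle f,G_j\rangle$. For the \emph{omnibus test} with a fixed $\tau>0$, put $T_j=\langle G_j,(I+\tau^2\hat\Omega)^{-1}G_j\rangle$.
\item Reject $H_0$ if the $p$-value \eqref{eq:p} is at most $\alpha\in(0,1)$.
\end{enumerate}
\end{algorithm}
\end{framed}

Step 3 forms features that measure dependence between the assignment and the residual. In Step 4, $\hat M$ records how the mean of these features responds to a change in $\beta$. The map $I-\hat M\hat\Lambda^*$ cancels that response while adding as little variance as possible. If $D$ takes finitely many values, all the calculations involve Gram matrices of order $O(n)$.

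To state the main result, fix a distribution $P$ that satisfies $H_0$. The error $\eps$ is determined only up to a function of $W$. We take it to be the population residual of the regression in Step 2, defined in Appendix \ref{app:reg}, and regard $P$ as the law of $(X,\eps)$. Let $\langle\cdot,\cdot\rangle_P$ and $\|\cdot\|_P$ be the inner product and norm of $L^2(P)$.

\begin{definition}[Local Power]
A sequence of laws $P_n$ is a \emph{local sequence with score} $h\in L^2(P)$ if
\[
\int\big\{\sqrt n(\mathrm{d}P_n^{1/2}-\mathrm{d}P^{1/2})-\tfrac12h\,\mathrm{d}P^{1/2}\big\}^2\to0.
\]
If the design is known, we require each $P_n$ to have that design. A sequence of tests is \emph{locally valid} at $P$ if its rejection probability has upper limit at most $\alpha$ along every local sequence that satisfies $H_0$. We call $\pi$ a \emph{local power function} of the tests if, along some subsequence, the rejection probability converges to $\pi(h)$ for every local sequence with score $h$.
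\end{definition}

The scores are the mean-zero elements of $L^2(P)$, subject to $\E[h\mid X]=\E[h\mid W]$ if the design is known. Any test with finite-sample or uniform asymptotic size control is locally valid.

Let $F_w$ be the law of $\eps$ given $W=w$. Its Fisher information $I(F_w)$ is $\int\ell(e\mid w)^2\dd F_w(e)$ if $F_w$ has an absolutely continuous density, where $-\ell(\cdot\mid w)$ is the logarithmic derivative of that density. Otherwise $I(F_w)=\infty$. We set $\ell(\cdot\mid w)=0$ when $I(F_w)=\infty$. Define the subspaces of $L^2(P)$
\begin{align*}
\cN&=\{a(X)+g(W,\eps)\},\\
\cS&=\big\{b'\tilde z(X)\,\ell(\eps\mid W):\ b\in\R^k,\ \E[\{b'\tilde z(X)\}^2I(F_W)]<\infty\big\},
\end{align*}
with the convention $0\cdot\infty=0$. The space $\cN$ contains the changes of distribution that preserve conditional independence. The space $\cS$ contains the changes of $\beta$ that are hard to detect. Let $\cE=(\cN+\cS)^\perp$, and let $\Pi$ be the orthogonal projection on $\cE$. We assume $\cE\ne\{0\}$. This holds whenever, with positive probability, both $D$ and $\eps$ are nondegenerate given $W$.

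Let $\nu_\tau$ be the law of $\tau\sum_l\zeta_l\Pi f_l$, where $(f_l)$ is an orthonormal basis of $\cH$ and the $\zeta_l$ are independent standard normal. This is the projection on $\cE$ of a Gaussian process whose covariance is $\tau^2$ times the kernel of $\cH$. It does not depend on the basis. Let $\Phi$ be the standard normal distribution function and $q_\alpha=\Phi^{-1}(1-\alpha)$.

\begin{theorem}[Exactness and Efficiency of Algorithm \ref{alg}]\label{thm:main}
Suppose that $B\to\infty$, $B=O(n^c)$ for some $c<1/2$, $\eta\to0$ and $\log(1/\eta)=o(\log n)$. Let $P$ be any distribution as above, and let $\pi$ be a local power function of any sequence of tests that is locally valid at $P$.
\begin{enumerate}
\item Both tests in Algorithm \ref{alg} reject with probability exactly $\alpha$ under $H_0$, for every $n$.
\item For every score $h$,
\[
\pi(h)\le\pi^*(h):=1-\Phi(q_\alpha-\|\Pi h\|_P).
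\]
If $\Pi f\neq0$, the power of the directional test converges to
\[
1-\Phi\big(q_\alpha-\langle\Pi f,h\rangle_P/\|\Pi f\|_P\big).
\]
This equals $\pi^*(h)$ when $\Pi h$ is a nonnegative multiple of $\Pi f$. Its supremum over $f$ equals $\pi^*(h)$ for every $h$.
\item The power of the omnibus test converges to a function $\pi_\tau(h)$. For every score $h_0$ with $\Pi h_0=0$,
\[
\int\pi(h_0+h)\dd\nu_\tau(h)\le\int\pi_\tau(h_0+h)\dd\nu_\tau(h).
\]
Moreover, if $\pi\ge\pi_\tau$ at every score, then $\pi=\pi_\tau$.
\item Under every fixed distribution that violates $H_0$, the power of the omnibus test tends to one.
\end{enumerate}
\end{theorem}

\textbf{Proof.} Part 1 follows from Theorem \ref{thm:exact}, because $\hat\xi$ and $\hat\Omega$ depend only on $R$, $W$ and $\hat K$. Part 4 is Lemma \ref{lem:cons}. We prove Parts 2 and 3 in three steps.

\emph{Step 1: limits of arbitrary tests.} For mean-zero $h$, let $\GG_n(h)=n^{-1/2}\sum_ih(X_i,\eps_i)$. Let $\GG$ be the centered Gaussian process with covariance $\langle\cdot,\cdot\rangle_P$. Along a local sequence with score $h$, the log likelihood ratio with respect to $P$ is $\GG_n(h)-\|h\|_P^2/2+o_P(1)$ \citep[Lemma 25.14]{vdv}. Let $\mathbb{Q}_h$ be the probability measure with density $\exp\{\GG(h)-\|h\|_P^2/2\}$.

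Take tests $\delta_n\in[0,1]$ and an orthonormal basis $(e_l)$ of the mean-zero functions. Every subsequence has a further subsequence along which $(\delta_n,\GG_n(e_1),\GG_n(e_2),\dots)$ converges in law under $P$, to $(\delta,\GG(e_1),\GG(e_2),\dots)$ say. Since $\GG_n$ is an isometry, $(\delta_n,\GG_n(h))$ converges for every $h$. By Le Cam's third lemma, the power converges to $\int\delta\dd\mathbb{Q}_h$. Thus local power functions exist, all have this form, and are continuous in $h$.

\emph{Step 2: upper bounds.} Every score is a sum $h_0+h$ with $\Pi h_0=0$ and $h\in\cE$. By Lemma \ref{lem:null} and local validity, $\pi(h_0)\le\alpha$. Since $h_0\perp\cE$, the process $\GG$ restricted to $\cE$ is centered under $\mathbb{Q}_{h_0}$, and
\[
\mathrm{d}\mathbb{Q}_{h_0+h}/\mathrm{d}\mathbb{Q}_{h_0}=\exp\{\GG(h)-\|h\|_P^2/2\}.
\]
The Neyman--Pearson lemma gives $\pi\le\pi^*$.

Lemma \ref{lem:proj} provides a square-integrable $\cH$-valued function $\xi$ with $\langle f,\xi\rangle=\Pi f$. Let $\Omega=\E[\xi\otimes\xi]$, and let $G$ be the Gaussian element of $\cH$ with $\langle f,G\rangle=\GG(\Pi f)$. Choose $(f_l)$ to be an eigenbasis of $\Omega$, with summable eigenvalues $\lambda_l$. The functions $\Pi f_l$ are then orthogonal, with squared norms $\lambda_l$. Integrating over the $\zeta_l$ shows that the mixture $\int\mathbb{Q}_{h_0+h}\dd\nu_\tau(h)$ has density
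\[
\prod_l(1+\tau^2\lambda_l)^{-1/2}\exp\Big\{\frac{\tau^2\langle f_l,G\rangle^2}{2(1+\tau^2\lambda_l)}\Big\}
\]
with respect to $\mathbb{Q}_{h_0}$. The finite products converge in $L^1$ by Scheff\'e's lemma, because the infinite product has mean one. This density increases in $\langle G,(I+\tau^2\Omega)^{-1}G\rangle$. By the Neyman--Pearson lemma, the size-$\alpha$ test that rejects for large values of this quadratic form maximizes the average power in Part 3.

\emph{Step 3: power of Algorithm \ref{alg}.} For either test, $T_j=\mathsf{t}(G_j,\hat\Omega)$ with $\mathsf{t}$ continuous. The distribution function $H$ of $\mathsf{t}(G,\Omega)$ under $\mathbb{Q}_0$ is continuous. By Lemma \ref{lem:exp}, under $P$ the pair $(T_1,T_2)$ converges to two independent draws from $H$. Let $\hat H$ be the empirical distribution function of $T_1,\dots,T_B$. Exchangeability gives $\E\hat H(y)\to H(y)$ and $\E\hat H(y)^2\to H(y)^2$. Hence $\sup_y|\hat H(y)-H(y)|\to0$ in probability. Using Lemma \ref{lem:exp} again,
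\begin{equation}\label{eq:plim}
\hat p=1-H\big(\mathsf{t}(\GG_n(\xi),\Omega)\big)+o_P(1).
\end{equation}
By contiguity, \eqref{eq:plim} holds along every local sequence. By Le Cam's third lemma, the power converges to $\mathbb{Q}_h\{H(\mathsf{t}(G,\Omega))\ge1-\alpha\}$. The boundary of this event is null because $\mathbb{Q}_h\ll\mathbb{Q}_0$.

For the directional test, this limit is the formula in Part 2. For the omnibus test, it is the power of the optimal test in Step 2. The functions $\Pi f$ are dense in $\cE$ by Lemma \ref{lem:proj}. This proves the claim about the supremum, and it shows that $\nu_\tau$ has full support in $\cE$. The last claim of Part 3 then follows from the continuity of $\pi$ and $\pi_\tau$. \qed

\begin{corollary}[Outcomes with Mass Points]\label{cor:atoms}
Suppose that $I(F_W)=\infty$ almost surely, as happens when almost every $F_w$ has a mass point. Then the bounds in Parts 2 and 3 of Theorem \ref{thm:main} also apply to tests that are given $\beta$ and are locally valid only for that value.
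\end{corollary}

\textbf{Proof.} Here $\cS=\{0\}$, so the null sequences constructed in Lemma \ref{lem:null} leave $\beta$ unchanged. \qed

\begin{remark}[Tuning and Scope]
One admissible choice is $B=\lceil n^{1/3}\rceil$ and $\eta=1/\log n$. Exactness does not depend on these choices. The tests are randomized through the placebos, but \eqref{eq:plim} shows that the effect of this randomness on $\hat p$ vanishes in large samples. Parts 2--4 are pointwise in the distribution and require independent units. For clustered designs we prove exactness only.
\end{remark}

\section{Applications to Treatment Effects and Quantile Regression}\label{sec:app}

\subsection{Two Samples}

Let $D$ be binary with $\Pr(D=1)=\theta$, let $z(d)=d$, and suppose there are no covariates. Then $H_0$ says that the QE function is constant. Consider an alternative that perturbs the treated distribution with score $g(\eps)$, so that $h=Dg(\eps)$. If $F$ is the law of $\eps$, the power envelope is determined by
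\[
\|\Pi h\|_P^2=\theta(1-\theta)\times
\begin{cases}
\Var(g)-\Cov(g,\ell)^2/I(F),& I(F)<\infty,\\
\Var(g),& I(F)=\infty.
\end{cases}
\]
The second line covers counts, test scores and wages with mass points. Algorithm \ref{alg} is the same in both cases.

\begin{example}[Comparison with the Band Test]
Take $\theta=1/2$, a Bernoulli$(1/2)$ outcome and $\alpha=0.05$. The joint bands of \citet{cfmw} use the asymptotic critical value $2.24$, the 95\% quantile of the larger of two independent absolute standard normals. No horizontal line fits in their QE band exactly when the two intervals for $\Pr(Y=0)$ are disjoint. Asymptotically, this happens when the two-sample $t$-statistic exceeds $3.16$ in absolute value, so the size is $0.0016$. Here $\cE$ is one-dimensional, and the omnibus test has the local power of the $t$-test with critical value $1.96$. To reach power one half, the band test needs about $(3.16/1.96)^2\approx2.6$ times as many observations.
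\end{example}

\subsection{Experiments with Covariates}

Let $D$ be binary with a known propensity score, and let $z(d,w)=d\,(1,w')'$ with bounded covariates. By \eqref{eq:qe}, $H_0$ says that the covariates explain all the variation in the conditional QEs through a linear function. This is the distributional form of the hypothesis of no unexplained effect variation in \citet{dfm}. Theorem \ref{thm:main} gives an exact and efficient test without a search over $\beta$. The distribution of the control outcome given $W$ is unrestricted. It may be discrete for some covariate values and smooth for others.

\subsection{Quantile Regression}

Let $D$ be a bounded vector of regressors with an unknown distribution, and let $z(d)=d$. Then $H_0$ is the location-shift hypothesis of \citet{kx}, under which the conditional quantile functions are linear with slopes that do not depend on the quantile index. Theorem \ref{thm:main} applies with no condition on the error distribution beyond nondegeneracy. The omnibus test is consistent against every departure from this model, including nonlinear conditional quantiles.

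\appendix

\section{The Placebo Regression}\label{app:reg}

The results of this appendix hold whether or not $H_0$ is true. Put $r=(B/n)^{1/2}$. We write $O_p^*(x_n)$ for a quantity that is $O_p(x_n)$ times a fixed power of $1/\eta$. The rate conditions give $r\le B/\sqrt n$ and $O_p^*(B/\sqrt n)=o_p(1)$. The centered functions $\hat A,\hat z$ equal $\tilde A,\tilde z$ if the design is known, and otherwise differ from them by $O_p(n^{-1/2})$ uniformly in $x$.

We use two standard facts about the kernels. First, the space of a Gaussian kernel is dense in $L^2$ of any probability measure \citep[Theorem 4.63]{sc}. Second, the kernel of $\cG$ has Fourier transform proportional to $(1+t^2)^{-3}$, so $\cG$ is the Sobolev space $W^{3,2}(\R)$. It contains $C_c^\infty$, and the sup-norms of $g$, $g'$ and $g''$ are bounded by a multiple of $\|g\|$. Hence $\varphi$ and $\dot\varphi$ are bounded and Lipschitz, and
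\begin{equation}\label{eq:taylor}
\|\varphi(e-u)-\varphi(e)+u\dot\varphi(e)\|\le Cu^2.
\end{equation}

We also use a moment bound. Fix $j\ge1$ and condition on the data and the other placebos. For Hilbert-valued functions $c_i$ with norm at most $C$,
\begin{equation}\label{eq:mom}
\E\Big\|\frac1n\sum_i\Big\{c_i(D_i^{(j)})-\int c_i\dd\hat K(\cdot\mid W_i)\Big\}\Big\|^2\le\frac{2C^2}{n}.
\end{equation}
For a known design the terms are independent. For a permutation, the variance of $\sum_ic_i(D_i^{(j)})$ is $(n-1)^{-1}$ times the sum of squares of the doubly centered array $c_i(D_l)$, and so is at most $n^2C^2/(n-1)$.

Let $v(W)$ be a basis in $L^2$ for the span of the constant and the components of $\E[z(X)\mid W]$. Define the population residual $\eps=Y-v(W)'a-\tilde z(X)'b$, where $(a,b)$ minimizes
\[
\E\big[\rho\{Y-v(W)'a-\tilde z(X)'b\}-\rho(Y)\big].
\]
This criterion is finite, strictly convex and coercive, so the minimizer exists and is unique. With $\psi=\rho'$,
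\begin{equation}\label{eq:foc}
\E[v(W)\psi(\eps)]=0,\qquad\E[\tilde z(X)\psi(\eps)]=0.
\end{equation}
Under $H_0$, fix $b=\beta$ and minimize over $a$. The resulting residual is independent of $D$ given $W$, so it satisfies both equations in \eqref{eq:foc} and therefore equals $\eps$. Thus $H_0$ holds if and only if $\eps$ is independent of $D$ given $W$.

Let $V_i$ stack $v(W_i),\hat z(X_i^{(0)}),\dots,\hat z(X_i^{(B)})$. These regressors span the space $\cV$ used in Step 2 of Algorithm \ref{alg}.

\begin{lemma}[Residuals]\label{lem:res}
We have $R_i=\eps_i-u_i$ with $u_i=V_i'\hat b$, where $\|\hat b\|=O_p(r)$ and $n^{-1}\sum_iu_i^2=O_p(r^2)$.
\end{lemma}

\textbf{Proof.} The vector $(Y_i-\eps_i)_i$ lies in $\cV$, so we may take $\hat b$ to minimize $L(b)=n^{-1}\sum_i\rho(\eps_i-V_i'b)$. The gradient of $L$ at zero has norm $O_p(r)$. This follows from \eqref{eq:foc} for the first two blocks and from \eqref{eq:mom} for the $B$ placebo blocks.

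The Hessian at zero is $n^{-1}\sum_i\psi'(\eps_i)V_iV_i'$, where $\psi'>0$. Its submatrix for $v$ and the actual assignment converges to a positive definite matrix. Each remaining block involves a placebo, and by \eqref{eq:mom} it is within $O(1/n)$ in mean square of its conditional mean. That mean is zero off the diagonal. On the diagonal it is one common matrix, which converges to the positive definite matrix $\E[\psi'(\eps)\Var\{z(X)\mid W\}]$. There are $O(B^2)$ blocks, so the total deviation has norm $O_p(B/\sqrt n)$. Hence the smallest eigenvalue of the Hessian exceeds some $c_0>0$ with probability tending to one. The same argument shows that $n^{-1}\sum_iV_iV_i'$ has operator norm $O_p(1)$.

On the sphere $\|b\|=Cr$ we have $\max_i|V_i'b|=O(B/\sqrt n)\to0$. Since $\psi''$ is bounded, uniformly on this sphere,
\[
L(b)-L(0)\ge-Cr\,O_p(r)+\{c_0/2+o_p(1)\}C^2r^2,
\]
where the $O_p(r)$ term does not depend on $C$. For large $C$ the right side is positive with probability close to one. By convexity, $\hat b$ then lies inside the sphere. \qed

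Next we define the population versions of the operators. Let $\E^\circ$ denote expectation when $D$ is redrawn from $K(\cdot\mid W)$ independently of $\eps$. Under $H_0$, $\E^\circ=\E$. For a known design, let $A_0(w)$ be the Gaussian feature map of $w$. Then $\hat\mu=\hat\Theta A_0$, where $\hat\Theta$ is the sample version, computed from the residuals $R_i$, of
\[
\Theta_\eta=\E[\varphi(\eps)\otimes A_0(W)]\,\{\E[A_0(W)\otimes A_0(W)]+\eta\}^{-1}.
\]
For an unknown design, put $A_0=1$, $\hat\Theta=\hat\mu$ and $\Theta_\eta=\E\varphi(\eps)$.

Let $\mu_\eta=\Theta_\eta A_0$ and $\mu(w)=\E[\varphi(\eps)\mid W=w]$. Then $\mu_\eta\to\mu$ in $L^2$. For a known design this holds because $\Theta_\eta$ minimizes $\E\|\varphi(\eps)-\Theta A_0(W)\|^2+\eta\|\Theta\|_{\mathrm{HS}}^2$, and the functions $\Theta A_0$ are dense in $L^2$. Define
\begin{gather*}
\Psi_\eta=\tilde A\otimes(\varphi-\mu_\eta),\qquad\Sigma_\eta=\E^\circ[\Psi_\eta\otimes\Psi_\eta],\qquad M=\E^\circ[(\tilde A\otimes\dot\varphi)\tilde z'],\\
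\Lambda_\eta=(\Sigma_\eta+\eta)^{-1}M\{M^*(\Sigma_\eta+\eta)^{-1}M\}^{-1},\qquad\Gamma=\E[\tilde A(X)\otimes\varphi(\eps)].
\end{gather*}

\begin{lemma}[Estimated Operators]\label{lem:op}
The map $M$ is injective, and $\Gamma$ belongs to its range only if $H_0$ holds. The differences $\hat\Theta-\Theta_\eta$, $\hat\Sigma-\Sigma_\eta$, $\hat M-M$ and $\hat\Lambda-\Lambda_\eta$ are $O_p^*(r)$ in operator norm, and $\Theta_\eta$ and $\Lambda_\eta$ are $O_p^*(1)$. With probability tending to one, $\hat\Lambda^*\hat M$ is the identity.
\end{lemma}

\textbf{Proof.} Suppose that $Mb=\gamma\Gamma$ with $\gamma\in\{0,1\}$. For all $a\in\cA$ and $g\in\cG$,
\[
\E^\circ[\tilde a(X)g'(\eps)\,\tilde z(X)'b]=\gamma\,\E[\tilde a(X)g(\eps)].
\]
By density this extends to all square-integrable $a$. By smooth truncation and dominated convergence it extends to $g=\psi$. Take $a=\tilde z'b$ and $g=\psi$. The right side vanishes by \eqref{eq:foc}, while the left side is positive unless $b=0$. So $b=0$. Thus $M$ is injective, and $\Gamma$ lies in its range only if $\Gamma=0$. In that case $\E[\tilde a(X)g(\eps)]=0$ for all square-integrable $a$ and all $g\in C_c^\infty$, which is conditional independence.

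Each empirical operator is built from sample means of bounded Hilbert-valued functions that are Lipschitz in the residual. Replacing $R_i$ by $\eps_i$ changes such a mean by $O_p(r)$, by Lemma \ref{lem:res}, and the sampling error is $O_p(n^{-1/2})$. The regularized inverses have norm at most $1/\eta$, so the resolvent identity gives the claims for $\hat\Theta$, then for $\hat\Sigma$ and $\hat M$. Finally, $\Sigma_\eta$ is bounded uniformly in $\eta$ and $M$ is injective. The matrix $M^*(\Sigma_\eta+\eta)^{-1}M$ therefore has eigenvalues bounded away from zero. Its estimate differs from it by $O_p^*(r)=o_p(1)$, which gives the claims for $\hat\Lambda$. \qed

\section{The Efficient Projection}\label{app:proj}

Here we assume $H_0$. We use the following result \citep[Chapter 4, Theorem 4.2]{huber}. A distribution $F$ on $\R$ has finite Fisher information if and only if, for some $C$,
\begin{equation}\label{eq:huber}
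\Big|\int g'\dd F\Big|\le C\Big(\int g^2\dd F\Big)^{1/2}\quad\text{for all }g\in C_c^\infty.
\end{equation}
In that case $\int g'\dd F=\int g\ell\dd F$ for $g\in\cG$. Moreover, the square root $q$ of the density belongs to $W^{1,2}(\R)$ and has derivative $-\ell q/2$.

By conditional independence, $\cN$ is closed, and the projection of $f$ on $\cN^\perp$ is
\[
f^\circ=f-\E[f\mid W,\eps]-\E[f\mid X]+\E[f\mid W].
\]
For $f\in\cH$ we have $f^\circ=\langle f,\Psi\rangle$, where $\Psi=\tilde A\otimes(\varphi-\mu)$. Since $\tilde z$ has mean zero given $(W,\eps)$, we also have
\begin{equation}\label{eq:Mstar}
M^*f=\E[\tilde z(X)\,\partial_ef(X,\eps)].
\end{equation}

\begin{lemma}[Insensitive Functions Span the Efficient Space]\label{lem:proj}
The space $\cE$ is the closure in $L^2(P)$ of $\{f^\circ:f\in\cH,\ M^*f=0\}$. As $\eta\to0$, the function $\xi_\eta=(I-M\Lambda_\eta^*)\Psi_\eta$ converges in $L^2(P;\cH)$ to a function $\xi$ with $\langle f,\xi\rangle=\Pi f$ for all $f\in\cH$. These functions $\Pi f$ are dense in $\cE$.
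\end{lemma}

\textbf{Proof.} Call the closure $\cE_0$. Let $s=b'\tilde z\,\ell\in\cS$. It has mean zero given $X$ and given $(W,\eps)$, so $s\perp\cN$. Integration by parts and \eqref{eq:Mstar} give $\E[sf^\circ]=\E[sf]=b'M^*f$. Hence $\cE_0\subseteq\cE$.

Conversely, let $s$ be orthogonal to $\cN$ and to $\cE_0$. The functional $f\mapsto\E[sf]=\E[sf^\circ]$ vanishes on the kernel of $M^*$, so it equals $b'M^*f$ for some $b\in\R^k$. Apply this to $f=a\otimes g$, and use the density of $\cA$ and the separability of $\cG$. For almost every $x=(d,w)$,
\[
\int s(x,e)g(e)\dd F_w(e)=b'\tilde z(x)\int g'\dd F_w\quad\text{for all }g\in\cG.
\]
If $b'\tilde z(x)=0$, then $s(x,\cdot)=0$. Otherwise the Cauchy--Schwarz inequality gives \eqref{eq:huber} for $F_w$, and $s(x,\cdot)=b'\tilde z(x)\ell(\cdot\mid w)$. Since $s$ is square integrable, $s\in\cS$. This proves $\cE_0=\cE$.

The map $M^*$ is onto by Lemma \ref{lem:op}. For $b\in\R^k$, the closure of $\{f^\circ:M^*f=b\}$ is thus a translate of $\cE$. Let $b'\omega$ be its point of smallest norm, which is linear in $b$. For every $f$ with $M^*f=b$,
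\begin{equation}\label{eq:split}
f^\circ=b'\omega+\Pi f,\qquad b'\omega\perp\cE.
\end{equation}
Write $\langle f,\Psi_\eta\rangle=f^\circ+e_\eta(f)$, where $e_\eta(f)=\langle f,\tilde A\otimes(\mu-\mu_\eta)\rangle$. This term is a function of $X$, so it is orthogonal to $f^\circ$. It tends to zero in $L^2(P)$ for each fixed $f$. By its definition, $f_\eta=\Lambda_\eta b$ minimizes, subject to $M^*f=b$,
\[
\langle f,(\Sigma_\eta+\eta)f\rangle=\|b'\omega\|_P^2+\|\Pi f\|_P^2+\|e_\eta(f)\|_P^2+\eta\|f\|^2.
\]
There are fixed feasible functions $f$ with $\|\Pi f\|_P$ arbitrarily small. Comparing $f_\eta$ with them shows that $\Pi f_\eta\to0$ and $e_\eta(f_\eta)\to0$. Hence $\langle\Lambda_\eta b,\Psi_\eta\rangle\to b'\omega$ in $L^2(P)$ for every $b$, that is, $\Lambda_\eta^*\Psi_\eta\to\omega$.

It follows that $\xi_\eta\to\xi:=\Psi-M\omega$, and \eqref{eq:split} gives $\langle f,\xi\rangle=\Pi f$. Finally, $\Pi f=f^\circ$ when $M^*f=0$, which proves density. \qed

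\begin{lemma}[Null Sequences]\label{lem:null}
Every score $h_0$ with $\Pi h_0=0$ is the score of a local sequence that satisfies $H_0$.
\end{lemma}

\textbf{Proof.} Write $h_0=a(X)+g(W,\eps)+s$, with $\E[a\mid W]=0$, $\E g=0$ and $s=b'\tilde z\,\ell\in\cS$. Take $b=0$ if $s=0$. For a known design, the restriction on scores forces $a=0$.

Tilt the law of $(W,\eps)$ along an absolutely continuous sequence with score $g$ \citep[Example 25.16]{vdv}. For an unknown design, also tilt the law of $D$ with score $a$. Keep $D$ and $\eps$ conditionally independent. Then add $n^{-1/2}b'\tilde z(X)$ to the outcome. The resulting law satisfies $H_0$, because $\tilde z-z$ is a function of $W$.

On the set $\{b'\tilde z=0\}$ the last step does nothing, and the score is $a+g=h_0$. On its complement, the laws have densities with respect to the product of the law of $X$ and Lebesgue measure. Let $q$ and $q_n$ be the root densities of $P$ and of the tilted law. Let $U_n$ translate the $e$-coordinate by $n^{-1/2}b'\tilde z(x)$. These maps are isometries of $L^2$ and converge strongly to the identity.

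For fixed $x$, the quotient $\sqrt n(U_nq-q)$ converges in $L^2(\mathrm{d}e)$ to $sq/2$. Its squared norm is at most $\{b'\tilde z(x)\}^2I(F_w)/4$, which is integrable in $x$. By dominated convergence,
\[
\sqrt n(U_nq_n-q)=U_n\sqrt n(q_n-q)+\sqrt n(U_nq-q)\to(a+g+s)q/2
\]
in $L^2$. \qed

\section{Limits of the Test Statistics}\label{app:exp}

Let $S_j=n^{-1/2}\sum_i\hat\Psi(X_i^{(j)},R_i)$, so that $G_j=(I-\hat M\hat\Lambda^*)S_j$.

\begin{lemma}[Expansion under the Null]\label{lem:exp}
Under $H_0$, for each fixed $j\ge0$,
\begin{equation}\label{eq:lin}
G_j=n^{-1/2}\sum_i\xi(X_i^{(j)},\eps_i)+o_p(1).
\end{equation}
Moreover, $\hat\Omega\to\Omega$ in probability in operator norm, and $(G_1,G_2)$ converges in law to two independent $N(0,\Omega)$ elements of $\cH$.
\end{lemma}

\textbf{Proof.} By exchangeability, the remainder in \eqref{eq:lin} has the same law for all $j$, so we take $j=1$. Write $\hat A_i=\hat A(X_i^{(1)})$. By \eqref{eq:taylor} and Lemma \ref{lem:res},
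\begin{align*}
S_1={}&n^{-1/2}\sum_i\hat A_i\otimes\{\varphi(\eps_i)-\mu_\eta(W_i)\}
-n^{-1/2}\sum_i\hat A_i\otimes(\hat\Theta-\Theta_\eta)A_0(W_i)\\
&-\sqrt n\Big[n^{-1}\sum_i\{\hat A_i\otimes\dot\varphi(\eps_i)\}V_i'\Big]\hat b+O_p(B/\sqrt n).
\end{align*}
We treat the three terms in turn.

The first term is $S^0+O_p(n^{-1/2})$, where $S^0=n^{-1/2}\sum_i\Psi_\eta(X_i^{(1)},\eps_i)$. The pairs $(X_i^{(1)},\eps_i)$ are i.i.d.\ with law $P$, and $\Psi_\eta$ is centered and bounded in $L^2$. Hence $S^0=O_p(1)$.

The second term is $O_p^*(r)$, by Lemma \ref{lem:op} and because $n^{-1/2}\sum_i\hat A_i\otimes A_0(W_i)=O_p(1)$ by \eqref{eq:mom}.

In the third term, the bracket has $B+2$ blocks. Condition on everything except the first placebo. The block belonging to that placebo has conditional mean $M+O_p(n^{-1/2})$, and all the others have conditional mean zero. By \eqref{eq:mom}, the total deviation has norm $O_p(r)$. Let $\hat b_1$ be the corresponding block of $\hat b$. Since $\|\hat b\|=O_p(r)$, $\hat M-M=O_p^*(r)$ and $\sqrt n\,r^2=B/\sqrt n$, we obtain
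\[
S_1=S^0-\sqrt n\,\hat M\hat b_1+O_p^*(B/\sqrt n).
\]

The map $I-\hat M\hat\Lambda^*$ annihilates the range of $\hat M$ with probability tending to one. By Lemma \ref{lem:op},
\[
G_1=(I-M\Lambda_\eta^*)S^0+O_p^*(B/\sqrt n)=n^{-1/2}\sum_i\xi_\eta(X_i^{(1)},\eps_i)+o_p(1).
\]
The functions $\xi_\eta$ and $\xi$ are centered and $\xi_\eta\to\xi$ in $L^2$, so \eqref{eq:lin} follows.

For $\hat\Omega$, Lemma \ref{lem:op} gives $\|\hat\xi(x,R_i)-\xi_\eta(x,\eps_i)\|\le O_p^*(1)(r+|u_i|)$ uniformly in $x$ and $i$. The mean square of this bound is $o_p(1)$. Next,
\[
n^{-1}\sum_i\int\|\xi_\eta-\xi\|^2(d,W_i,\eps_i)\dd\hat K(d\mid W_i)
\]
has expectation $\E\|\xi_\eta-\xi\|^2\to0$. We may therefore replace $\hat\xi(x,R_i)$ by $\xi(x,\eps_i)$ in $\hat\Omega$. The law of large numbers, in its two-sample form for an unknown design, gives $\hat\Omega\to\Omega$.

By \eqref{eq:lin} and the central limit theorem in Hilbert space, each $G_j$ converges to $N(0,\Omega)$. For the joint limit it remains to show that, for $\chi_1,\chi_2\in\cN^\perp$,
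\[
n^{-1/2}\sum_i\{\chi_1(X_i^{(1)},\eps_i)+\chi_2(X_i^{(2)},\eps_i)\}\Rightarrow N(0,\|\chi_1\|_P^2+\|\chi_2\|_P^2).
\]
For a known design the terms are i.i.d., and their two parts are centered and independent given $(W_i,\eps_i)$. For an unknown design, each of the two sums is marginally an i.i.d.\ sum. By $L^2$ approximation we may thus assume that $\chi_1$ and $\chi_2$ are finite sums of products $a(D)g(\eps)$ of bounded centered functions. Given the assignments, the terms are independent, bounded and centered. Their average variance converges to the stated value, because $n^{-1}\sum_ia_1(D_i^{(1)})a_2(D_i^{(2)})\to0$ in probability by \eqref{eq:mom}. The Lindeberg theorem completes the proof. \qed

\begin{lemma}[Consistency]\label{lem:cons}
If the distribution is fixed and violates $H_0$, the $p$-value of the omnibus test tends to zero in probability.
\end{lemma}

\textbf{Proof.} Since $\E[\tilde A(X)\otimes\mu_\eta(W)]=0$, Lemmas \ref{lem:res} and \ref{lem:op} give $S_0/\sqrt n\to\Gamma$ in probability. The difference $G_0-S_0$ lies in the range of $\hat M$, and $\hat M$ converges to the injective map $M$. Therefore
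\[
\|G_0\|/\sqrt n\ge\operatorname{dist}(\Gamma,\operatorname{range}M)+o_p(1),
\]
and this distance is positive by Lemma \ref{lem:op}. Also $\|\hat\Omega\|=O_p^*(1)$ and $T_0\ge\|G_0\|^2/(1+\tau^2\|\hat\Omega\|)$. Hence $1/T_0=O_p^*(1/n)$.

For the first placebo, replacing $R_i$ by $\eps_i$ and $\hat\mu$ by $\mu_\eta$ changes $S_1$ by $O_p^*(\sqrt n\,r)=O_p^*(\sqrt B)$. The remaining sum is $O_p^*(1)$ by \eqref{eq:mom}. Thus $T_1\le\|G_1\|^2=O_p^*(B)$, and $\Pr(T_1\ge T_0)\to0$. The placebos are exchangeable among themselves, so $\E\hat p\le(B+1)^{-1}+\Pr(T_1\ge T_0)\to0$. \qed

\begin{thebibliography}{99}

\bibitem[Andrews and Ploberger(1994)]{ap}
Andrews, D. W. K., Ploberger, W., 1994. Optimal tests when a nuisance parameter is present only under the alternative. \emph{Econometrica} 62.

\bibitem[Berger and Boos(1994)]{bb}
Berger, R. L., Boos, D. D., 1994. P values maximized over a confidence set for the nuisance parameter. \emph{Journal of the American Statistical Association} 89.

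\bibitem[Besag and Clifford(1989)]{bc}
Besag, J., Clifford, P., 1989. Generalized Monte Carlo significance tests. \emph{Biometrika} 76.

\bibitem[Chernozhukov and Fern\'andez-Val(2005)]{cf}
Chernozhukov, V., Fern\'andez-Val, I., 2005. Subsampling inference on quantile regression processes. \emph{Sankhy\=a} 67.

\bibitem[Chernozhukov et~al.(2020)]{cfmw}
Chernozhukov, V., Fern\'andez-Val, I., Melly, B., W\"uthrich, K., 2020. Generic inference on quantile and quantile effect functions for discrete outcomes. \emph{Journal of the American Statistical Association} 115. arXiv:1608.05142.

\bibitem[Chung and Olivares(2021)]{co}
Chung, E., Olivares, M., 2021. Permutation test for heterogeneous treatment effects with a nuisance parameter. \emph{Journal of Econometrics} 225.

\bibitem[Cox(1985)]{cox}
Cox, D. D., 1985. A penalty method for nonparametric estimation of the logarithmic derivative of a density function. \emph{Annals of the Institute of Statistical Mathematics} 37.

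\bibitem[Ding et~al.(2016)]{dfm}
Ding, P., Feller, A., Miratrix, L., 2016. Randomization inference for treatment effect variation. \emph{Journal of the Royal Statistical Society, Series B} 78. arXiv:1412.5000.

\bibitem[Doksum(1974)]{doksum}
Doksum, K., 1974. Empirical probability plots and statistical inference for nonlinear models in the two-sample case. \emph{Annals of Statistics} 2.

\bibitem[Durbin(1973)]{durbin}
Durbin, J., 1973. Weak convergence of the sample distribution function when parameters are estimated. \emph{Annals of Statistics} 1.

\bibitem[Gretton et~al.(2005)]{gretton}
Gretton, A., Bousquet, O., Smola, A., Sch\"olkopf, B., 2005. Measuring statistical dependence with Hilbert--Schmidt norms. In: \emph{Algorithmic Learning Theory}.

\bibitem[Guan(2024)]{guan}
Guan, L., 2024. A conformal test of linear models via permutation-augmented regressions. \emph{Annals of Statistics} 52. arXiv:2309.05482.

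\bibitem[Harchaoui et~al.(2008)]{hbm}
Harchaoui, Z., Bach, F., Moulines, E., 2008. Testing for homogeneity with kernel Fisher discriminant analysis. In: \emph{Advances in Neural Information Processing Systems} 20.

\bibitem[Hoeffding(1952)]{hoeffding}
Hoeffding, W., 1952. The large-sample power of tests based on permutations of observations. \emph{Annals of Mathematical Statistics} 23.

\bibitem[Huber(1981)]{huber}
Huber, P. J., 1981. \emph{Robust Statistics}. Wiley.

\bibitem[Koenker and Xiao(2002)]{kx}
Koenker, R., Xiao, Z., 2002. Inference on the quantile regression process. \emph{Econometrica} 70.

\bibitem[Lei and Bickel(2021)]{lb}
Lei, L., Bickel, P. J., 2021. An assumption-free exact test for fixed-design linear models with exchangeable errors. \emph{Biometrika} 108. arXiv:1907.06133.

\bibitem[Li et~al.(2026)]{lzz}
Li, Z., Zhou, H., Zhang, Z., 2026. Group permutation testing in linear model: Sharp validity, power improvement, and extension beyond exchangeability. arXiv:2601.17734.

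\bibitem[Massart(1990)]{massart}
Massart, P., 1990. The tight constant in the Dvoretzky--Kiefer--Wolfowitz inequality. \emph{Annals of Probability} 18.

\bibitem[Moses(1963)]{moses}
Moses, L. E., 1963. Rank tests of dispersion. \emph{Annals of Mathematical Statistics} 34.

\bibitem[Pouliot(2024)]{pouliot}
Pouliot, G. A., 2024. An exact $t$-test. Working paper, University of Chicago.

\bibitem[Sen and Sen(2014)]{sensen}
Sen, A., Sen, B., 2014. Testing independence and goodness-of-fit in linear models. \emph{Biometrika} 101.

\bibitem[Steinwart and Christmann(2008)]{sc}
Steinwart, I., Christmann, A., 2008. \emph{Support Vector Machines}. Springer.

\bibitem[van der Vaart(1998)]{vdv}
van der Vaart, A. W., 1998. \emph{Asymptotic Statistics}. Cambridge University Press.

\bibitem[Wen et~al.(2022)]{www}
Wen, K., Wang, T., Wang, Y., 2022. Residual permutation test for regression coefficient testing. arXiv:2211.16182.

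\end{thebibliography}

\end{document}
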